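\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ci}{\mathbb C_\infty}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\Kbar}{\overline K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Greatest common divisors of orbits]{A dynamical Bugeaud--Corvaja--Zannier theorem for families of polynomials in positive characteristic}
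\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$, let $f_1,f_2\in k[t][z]$ have degrees $d_1,d_2\ge 2$ prime to $p$, and let $\alpha_1,\alpha_2,\beta_1,\beta_2\in k[t]$. We prove that $f_1^m(\alpha_1)-\beta_1$ and $f_2^n(\alpha_2)-\beta_2$ have only $o(d_1^m+d_2^n)$ common roots, unless the two orbits satisfy an algebraic relation. The roots may be counted with multiplicity if one of the maps is not conjugate to a power or Chebyshev map. The corresponding statement over $\Z$ is known only under Vojta's conjecture. Our theorem applies to $k=\Fpbar$, where the usual height arguments are unavailable. For the family $z^d+\lambda$ over $\Fpbar$, with $d$ not a power of $p$, we deduce that the parameters at which the orbits of $\alpha_1$ and $\alpha_2$ collide at a given point have density zero unless $\alpha_1^d=\alpha_2^d$. We also prove some cases of the conjecture of Asgarli and Ghioca that there are infinitely many such parameters.
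\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$. We fix an algebraically closed field $k$ of characteristic $p>0$, and we put $R=k[t]$ and $K=k(t)$. An element $f\in R[z]$ is a family of polynomials, whose members are obtained by specializing $t$ to some $\lambda\in k$. The degree of $f$ means its degree in $z$, and $f^n$ is its $n$-th iterate. A point $\alpha\in R$ is \emph{active} for $f$ if the polynomials $f^n(\alpha)\in R$ have unbounded degrees.

We call $f$ \emph{tame at infinity} if $f(z)=f_0(z^{p^r})$, where $r\ge0$ and the degree of $f_0$ is at least $2$ and prime to $p$. Every polynomial of degree $d\ge2$ prime to $p$ has this property, and so does $z^d+t$ whenever $d$ is not a power of $p$. We call $f$ \emph{special} if an affine map over $\Kbar$ conjugates it to $z^d$ or to $\pm T_d$, where $T_d(V+V^{-1})=V^d+V^{-d}$.

\subsection{The GCD problem in arithmetic dynamics}

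Bugeaud, Corvaja and Zannier \cite{BCZ} proved that $\log\gcd(a^n-1,b^n-1)=o(n)$ for multiplicatively independent integers $a,b\ge 2$. The dynamical version of their theorem would say that
\begin{equation}\label{eq:Z}
\log\gcd\bigl(f_1^n(\alpha_1)-\beta_1,\ f_2^n(\alpha_2)-\beta_2\bigr)=o(d^n)
\end{equation}
for $f_1,f_2\in\Z[z]$ of degree $d\ge2$, provided that the orbit of $(\alpha_1,\alpha_2)$ is Zariski dense and the targets $\beta_i$ have infinite backward orbits. Following Silverman's interpretation of greatest common divisors as heights \cite{Sil05}, Huang \cite{Huang} deduced \eqref{eq:Z} from Vojta's conjecture. Matsuzawa \cite{Mat} has an unconditional result for certain rational maps, but it needs a strict inequality between dynamical and arithmetic degrees which fails here.

Over function fields of characteristic $0$, the expected conclusion is that only finitely many common roots ever occur. This was proved for powers by Ailon and Rudnick \cite{AR}, and for iterates by Hsia and Tucker \cite{HT}; see \cite{GS,NZ,YZ} for later work. In characteristic $p$, Asgarli and Ghioca \cite{AG} studied the set $C(\alpha_1,\alpha_2;\beta)$ of parameters $\lambda$ for which the orbits of $\alpha_1$ and $\alpha_2$ under $z^d+\lambda$ both reach $\beta$. If $d$ is not a power of $p$ and the three points are not all in $\Fpbar$, they showed that this set is infinite exactly when $\alpha_1^d=\alpha_2^d$. Lee and Nam \cite{LN} treated the families $g(z)+\lambda$, with the same restriction on the points.

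These dynamical results rest on the equidistribution of parameters of small height, as in the work of Baker and DeMarco \cite{BD1}. Over $\Fpbar$ every parameter has height zero, so the method gives no information. The expected answer also changes. Silverman \cite{Sil04} observed that for monic nonconstant $a,b\in\Fq[t]$, the degree of $\gcd(a^n-1,b^n-1)$ exceeds a fixed positive multiple of $n$ infinitely often. Likewise, computations led Asgarli and Ghioca to conjecture that $C(\alpha_1,\alpha_2;\beta)$ is infinite for \emph{all} $\alpha_1,\alpha_2,\beta\in\Fpbar$ \cite[Conjecture~9.1]{AG}. This leaves open whether collisions of orbits can detect a dynamical relation over a finite field. We show that they do.

\subsection{Our main results}

\begin{theorem}\label{thm:main}
Let $f_1,f_2\in R[z]$ be tame at infinity, of degrees $d_1,d_2$. Let $\alpha_i\in R$ be active for $f_i$, and put $x_m=f_1^m(\alpha_1)$ and $y_n=f_2^n(\alpha_2)$. Then exactly one of the following holds.
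\begin{itemize}
\item[(A)] There are $r_1,r_2\in\N$ and nonconstant $A,B\in K[z]$ such that $A(x_{r_1i})=B(y_{r_2i})$ for all large $i$.
\item[(B)] For all $F,G\in R[X,Y]$ which are coprime in $K[X,Y]$, and all $\eps>0$, the polynomial
\begin{equation}\label{eq:gcd}
\gcd\bigl(F(x_m,y_n),\ G(x_m,y_n)\bigr)
\end{equation}
has at most $\eps(d_1^m+d_2^n)$ distinct roots once $\min(m,n)$ is large enough.
\end{itemize}
Moreover, if one of $f_1,f_2$ has degree prime to $p$ and is not special, then in case \textup{(B)} the same bound holds for the degree of \eqref{eq:gcd}.
\end{theorem}

When $d_1=d_2$, alternative (A) holds exactly when the orbit of $(\alpha_1,\alpha_2)$ is not Zariski dense in $\mathbb A^2_K$ (see Theorem~\ref{thm:relation} and Lemma~\ref{lem:relation}). So the choice $F=X-\beta_1$, $G=Y-\beta_2$ gives \eqref{eq:Z} over $\Fq[t]$, unconditionally, for all pairs of polynomials of degree prime to $p$ which are not both special. The maps may be isotrivial.

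We turn to colliding orbits. For $g\in k[z]$ and $\alpha,\beta\in k$, put $g_\lambda(z)=g(z)+\lambda$ and
\[
C_N(\alpha;\beta)=\{\lambda\in k: g_\lambda^n(\alpha)=\beta\text{ for some }1\le n\le N\}.
\]

\begin{theorem}\label{thm:collision}
Let $g\in k[z]$ be tame at infinity, of degree $d$, and let $\alpha_1,\alpha_2,\beta_1,\beta_2\in k$. There is $c>0$ such that $cd^N\le \#C_N(\alpha_i;\beta_i)\le d^N$ for all $N\in\N$ and $i=1,2$. If $g(\alpha_1)\ne g(\alpha_2)$, then
\[
\#\bigl(C_N(\alpha_1;\beta_1)\cap C_N(\alpha_2;\beta_2)\bigr)=o(d^N).
\]
In particular, if $g(z)=z^d$ and $d$ is not a power of $p$, then for every $\beta\in k$,
\[
\lim_{N\to\infty}\frac{\#\bigl(C_N(\alpha_1;\beta)\cap C_N(\alpha_2;\beta)\bigr)}{\#C_N(\alpha_1;\beta)}=
\begin{cases}1&\text{if }\alpha_1^d=\alpha_2^d,\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

Thus the condition found in \cite{AG} also governs the case left open there, once finiteness is replaced by density zero. Taking $\beta_i=\alpha_i$, we compare the parameters at which $\alpha_1$ and $\alpha_2$ have period at most $N$. This gives a form of the Baker--DeMarco theorem which is meaningful over $\Fpbar$, although every point is preperiodic there. The theorem of Hsia and Tucker has a similar counterpart.

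\begin{theorem}\label{thm:iterates}
Let $f_1,f_2\in k[z]$ be tame at infinity, of degrees $d_1,d_2$, and let $c\in k[z]$ be nonconstant. If $f_1$ and $f_2$ have no common iterate, then
\[
\#\{\lambda\in k: f_1^m(\lambda)=f_2^n(\lambda)=c(\lambda)\}=o(d_1^m+d_2^n)\quad\text{as }\min(m,n)\to\infty.
\]
\end{theorem}

Finally, density zero in Theorem~\ref{thm:collision} cannot be improved to finiteness.

\begin{theorem}\label{thm:infinite}
Let $d>1$ be a power of a prime which does not divide $q(q-1)$, and let $\alpha,\beta\in\Fq$. Then the set $C(\beta,\alpha;\beta)$ for the family $z^d+\lambda$ is infinite.
\end{theorem}

The proof of Theorem~\ref{thm:infinite} is elementary, and it gives \cite[Conjecture~9.2]{AG} for these $d$. We do not prove \cite[Conjecture~9.1]{AG} in general.

\subsection{Connections with earlier methods}

Our proof is a form of Stepanov's method \cite{Step}: we construct a polynomial of small degree which vanishes to high order at the common roots. For power maps, this method and the related method of Wronskians give strong bounds when the exponent is small compared with $p$; see Heath-Brown and Konyagin \cite{HBK} and Corvaja and Zannier \cite{CZ13}. Those arguments use the differential equation $x'=n(a'/a)x$ satisfied by $x=a^n$. We have no such equation for a general orbit, and the main new point is to do without one.

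Several other ingredients have precedents. Pulling the target back by a fixed iterate is the step by which Huang \cite{Huang} applies Vojta's conjecture. Auxiliary polynomials in higher derivatives go back to Green and Griffiths \cite{GG}. The choice of a step at which a sequence of dimensions grows slowly is familiar from Steinmetz's work on moving targets \cite{Stein}. Proposition~\ref{prop:zeros} is a characteristic $p$ relative of the vanishing theorems used in Mahler's method; compare \cite{CZ05}. Non-archimedean B\"ottcher coordinates appear in \cite{Ingram}, and the passage to their polynomial parts in Lemma~\ref{lem:relation} is an idea of Baker and DeMarco \cite{BD2}.

\subsection{Plan of the paper}

Section~\ref{sec:strategy} reduces Theorem~\ref{thm:main} to three statements, Theorems~\ref{thm:relation}, \ref{thm:distinct} and~\ref{thm:mult}. After the preliminaries of Section~\ref{sec:prelim}, these are proved in Sections~\ref{sec:relation}, \ref{sec:distinct} and~\ref{sec:mult} respectively. Section~\ref{sec:applications} contains the proofs of Theorems~\ref{thm:collision} and~\ref{thm:iterates}, and Section~\ref{sec:infinite} that of Theorem~\ref{thm:infinite}.

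\section{Strategy for the proof of Theorem~\ref{thm:main} and further questions}\label{sec:strategy}

We keep the notation of Theorem~\ref{thm:main}.

\subsection{The exceptional alternative}

In Subsection~\ref{subsec:bottcher} we attach to each pair $(f_i,\alpha_i)$ a \emph{B\"ottcher value} $u_i$. These values play the part of the integers $a$ and $b$ in \cite{BCZ}.

\begin{theorem}\label{thm:relation}
The following are equivalent.
\begin{itemize}
\item[(i)] Alternative \textup{(A)} holds.
\item[(ii)] Some nonzero $Q\in K[X,Y]$ vanishes at points $(x_m,y_n)$ with $\min(m,n)$ arbitrarily large.
\item[(iii)] The integers $d_1,d_2$ are multiplicatively dependent, and so are $u_1,u_2$.
\end{itemize}
\end{theorem}

\subsection{Counting the common roots}

\begin{theorem}\label{thm:distinct}
Assume that \textup{(A)} fails, and let $F_1\in R[X]$ and $F_2\in R[Y]$ have positive degrees in $X$ and $Y$. Then $F_1(x_m)$ and $F_2(y_n)$ have $o(d_1^m+d_2^n)$ distinct common roots as $\min(m,n)\to\infty$.
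\end{theorem}

To prove this, we look for a polynomial in $x_{m-l}$, $y_{n-l}$ and their derivatives which vanishes to a large order $s$ at the common roots. Differentiating it introduces new derivatives, and hence new linear conditions. However, the number of monomials of weight at most $w$ in the derivatives grows subexponentially in $w$. So for a suitable $w$, raising the weight by $s$ at most doubles the dimension of their span. The derivatives add to the degree of the auxiliary polynomial, but this cost becomes negligible when $l$ is large.

Multiplicities are controlled by a statement about a single orbit.

\begin{theorem}\label{thm:mult}
Let $f\in R[z]$ be non-special, of degree $d\ge2$ prime to $p$. Let $\alpha\in R$ be active for $f$, and let $F\in R[X]$ have positive degree in $X$. For each $\eps>0$ there is $L$ such that, for all large $n$, the roots of $F(f^n(\alpha))$ of multiplicity greater than $L$ have total multiplicity at most $\eps d^n$.
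\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
Suppose that (A) fails. Since $F$ and $G$ are coprime, the ideal they generate in $R[X,Y]$ contains polynomials $F_1\in R[X]$ and $F_2\in R[Y]$ of positive degrees. Then \eqref{eq:gcd} divides $F_1(x_m)$ and $F_2(y_n)$, so Theorem~\ref{thm:distinct} gives (B). If Theorem~\ref{thm:mult} applies to $f_1$, say, then the degree of \eqref{eq:gcd} is at most $\eps d_1^m$ plus $L$ times its number of distinct roots. This proves the last assertion.

Suppose that (A) holds. We may take $A,B\in R[z]$. The polynomials $F=A(X)-B(Y)$ and $G=X(X-1)(X-t)(X-t-1)$ are coprime, and \eqref{eq:gcd} is $G(x_m)$ when $(m,n)=(r_1i,r_2i)$ with $i$ large. One of $x_m$ and $x_m-t$ has nonzero derivative; call it $x$. Then $x(x-1)$ has at least $2\deg x-\deg x'>\deg x$ distinct roots. Since $\deg x$ grows like $d_1^m$ by \eqref{eq:orbit} below, (B) fails.
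\end{proof}

\subsection{Further questions}

Our argument gives no explicit rate in (B), and it does not apply over $\Z$, since it uses derivatives. It also leaves the following question open.

\begin{question}
Does the dichotomy of Theorem~\ref{thm:main} hold whenever neither $d_1$ nor $d_2$ is a power of $p$?
\end{question}

\begin{remark}
New phenomena appear for degrees which are powers of $p$. If $f_1=z^p$, $f_2=z^p+z$ and $\alpha_1=\alpha_2=t$, then $x_n-t=y_n-2t=t^{p^n}-t$ whenever $n$ is a power of $p$. Theorem~\ref{thm:collision} needs some hypothesis even for other degrees. Indeed, for $p=2$ the polynomial $g=z^6+z^5+z^3$ of \cite[Example~1.2]{LN} satisfies $g(z+1)=g(z)+1$, so that $C_N(\alpha;\beta)=C_N(\alpha+1;\beta+1)$.
\end{remark}

\section{Preliminary results}\label{sec:prelim}

Let $K_\infty=k((1/t))$, let $\Ci$ be the completion of an algebraic closure of $K_\infty$, and embed $\Kbar$ in $\Ci$. The degree in $t$ extends to $\deg\colon\Ci^*\to\Q$, and $|a|=\exp(\deg a)$ is the absolute value of $\Ci$. A Laurent series in $1/U$, or in $1/U$ and $1/V$, is called \emph{convergent} if it converges whenever the variables are large enough. A nonzero convergent series in one variable has no zeros of large absolute value.

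\subsection{Hasse derivatives}

Define $D^{(j)}\colon K_\infty\to K_\infty$ by $D^{(j)}\sum_i a_it^i=\sum_i\binom ij a_it^{i-j}$. The map $a\mapsto\sum_jD^{(j)}(a)\xi^j$ is a ring homomorphism, and $D^{(i)}D^{(j)}=\binom{i+j}{i}D^{(i+j)}$. We use the following standard properties.
\begin{itemize}
\item[(H1)] $D^{(j)}$ preserves $R$ and $K$, and $|D^{(j)}a|\le|a|$.
\item[(H2)] If $j<p^r$, then $D^{(j)}$ is linear over the $p^r$-th powers.
\item[(H3)] For $P\in R$ and $\lambda\in k$, we have $\ord_\lambda D^{(j)}P\ge\ord_\lambda P-j$. If $(D^{(j)}P)(\lambda)=0$ for all $0\le j<s$, then $\ord_\lambda P\ge s$.
\end{itemize}

\subsection{B\"ottcher coordinates}\label{subsec:bottcher}

Let $f\in R[z]$ be tame at infinity, of degree $d$ and with leading coefficient $c$. Choose $\gamma\in\Kbar$ with $\gamma^{d-1}=c$. Note that $|c|,|\gamma|\ge1$.

\begin{lemma}\label{lem:bottcher}
There is a convergent series $\Phi=\Phi_f\in\gamma z\,(1+z^{-1}\Kbar[[z^{-1}]])$ such that $\Phi(f(z))=\Phi(z)^d$. The coefficients of $\gamma^{-1}\Phi$ are purely inseparable over $K$. They lie in $K$ if $p\nmid d$, and in $k$ if $f\in k[z]$.
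\end{lemma}

\begin{proof}
Write $d=p^rd_0$ with $p\nmid d_0$, and $f=cz^dh(z)$. Then $h$ is a polynomial in $z^{-p^r}$ with constant term $1$. Let $\mathcal G$ be the group of series $1+\sum_{i\ge1}a_iz^{-i}$ over $\Kbar$ with $|a_i|\le\Lambda^i$, where $\Lambda>1$ is so large that $h\in\mathcal G$. This group is closed under $z^{-1}$-adic limits. It is closed under roots of order prime to $p$, by the binomial series, and it contains the $p$-th root of each of its members which is a series in $z^{-p}$. It is also stable under $z\mapsto f(z)$, because $1/f=c^{-1}z^{-d}h^{-1}$.

Now $h(f^n(z))\in\mathcal G$ is a series in $z^{-p^{r(n+1)}}$, congruent to $1$ modulo $z^{-p^rd^n}$. Hence it has a $d^{n+1}$-th root in $\mathcal G$, congruent to $1$ modulo $z^{-d_0^n}$. As $d_0\ge2$, the product
\[
\Phi(z)=\gamma z\prod_{n\ge0}h(f^n(z))^{1/d^{n+1}}
\]
defines an element of $\gamma z\,\mathcal G$. It converges for $|z|>\Lambda$. The functional equation and the assertions on the coefficients can be read off from the product.
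\end{proof}

The compositional inverse $\Psi=\Psi_f$ of $\Phi$ is convergent, has a simple pole at infinity, and satisfies $\Psi(U^d)=f(\Psi(U))$. Let $\alpha$ be active for $f$, and put $x_n=f^n(\alpha)$. Then $|x_n|\to\infty$, and $\Phi(x_{n+1})=\Phi(x_n)^d$ for large $n$. So there is $u\in\Ci$ with $|u|>1$ such that, for all large $n$,
\begin{equation}\label{eq:orbit}
\Phi(x_n)=u^{d^n},\qquad x_n=\Psi(u^{d^n}),\qquad \deg x_n=d^n\deg u-\deg\gamma\le d^n\deg u.
\end{equation}
We call $u$ the \emph{B\"ottcher value} of $(f,\alpha)$. It is unique up to a root of unity.

\subsection{Derivatives along an orbit}

The next lemma extends the second formula in \eqref{eq:orbit} to the derivatives of $x_n$.

\begin{lemma}\label{lem:jets}
Let $J\in\N$. Put $\kappa=0$ if $p\nmid d$, and $\kappa=J$ otherwise. There is $N\in\N$ with the following property. For each residue class modulo $N$, there are convergent series $S_0,\dots,S_J\in\Ci((1/U))$, with $S_0(U)=\Psi(U^{d^\kappa})$, such that
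\[
D^{(j)}x_n=S_j\bigl(u^{d^{n-\kappa}}\bigr)\qquad(0\le j\le J)
\]
for all large $n$ in that class. If $p\nmid d$, then each $S_j$ has at most a simple pole at infinity.
\end{lemma}

\begin{proof}
If $p\mid d$, then $f^J\in R[z^{p^J}]$. By (H2), $D^{(j)}x_n=H_j(x_{n-J})$, where $H_j$ is obtained by applying $D^{(j)}$ to the coefficients of $f^J$. So we can take $N=1$ and $S_j=H_j\circ\Psi$.

Suppose that $p\nmid d$. For $a\in K_\infty$ put $\cT(a)=\sum_{j\le J}D^{(j)}(a)\xi^j\in K_\infty[\xi]/(\xi^{J+1})$. By (H1), $\cT$ is continuous, and $\chi(a)=\cT(a)/a$ defines a homomorphism from $K_\infty^*$ to the group of elements $1+b_1\xi+\dots+b_J\xi^J$ with all $|b_j|\le1$. This abelian group is killed by $p^J$.

For large $n$, the element $w_n=\gamma^{-1}u^{d^n}$ lies in $K_\infty$ by Lemma~\ref{lem:bottcher}, and $w_{n+1}=cw_n^d$. Hence $\chi(w_{n+1})=\chi(c)\chi(w_n)^d$. This recurrence stays in a finitely generated, and therefore finite, group. So $\chi(w_n)$ is eventually periodic. Let $N$ be a period, and let $\chi_0$ be the eventual value on a given residue class.

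Write $\Psi(\gamma W)=\sum_{i\le1}\psi_iW^i$. This is the inverse of $\gamma^{-1}\Phi$, so $\psi_i\in K$ and $\psi_1=1$. Applying $\cT$ to $x_n=\sum_i\psi_iw_n^i$ gives $\cT(x_n)=\sum_i\cT(\psi_i)\chi_0^iw_n^i$. We therefore define the $S_j$ by
\begin{equation}\label{eq:Sj}
\sum_{j=0}^JS_j(\gamma W)\,\xi^j=\sum_{i\le1}\cT(\psi_i)\,\chi_0^i\,W^i.
\end{equation}
They are convergent because the coefficients of $\cT(\psi_i)\chi_0^i$ have absolute value at most $|\psi_i|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:relation}}\label{sec:relation}

\subsection{Zeros of convergent series}

The only Diophantine input is the finiteness of the set of solutions of $x+y=1$ in a finitely generated subgroup of $\Q^*$; see \cite[Theorem~5.2.1]{BG}.

\begin{lemma}\label{lem:unit}
Let $b_1,b_2\ge2$ be integers, let $a_1,a_2\in\Q^*$ and let $c\in\Q$. If $a_1b_1^m-a_2b_2^n=c$ for infinitely many pairs of nonnegative integers $(m,n)$, then $c=0$ and $b_1,b_2$ are multiplicatively dependent.
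\end{lemma}

\begin{proof}
If $c\ne0$, dividing by $c$ contradicts the result just quoted. So $c=0$, and the quotient of two solutions is a multiplicative relation.
\end{proof}

\begin{lemma}\label{lem:two}
Let $E\in\Ci[[X,Y]]$ be nonzero and convergent near the origin. Suppose that $E$ vanishes at a sequence of points $(a_\nu,b_\nu)\in(\Ci^*)^2$ tending to the origin. Then there are $i,j\in\N$ such that $i\deg a_\nu-j\deg b_\nu$ is constant on a subsequence.
\end{lemma}

\begin{proof}
Among the monomials of $E$, finitely many are minimal for divisibility. Grouping the others with these, we write $E$ as a finite sum $\sum X^iY^jE_{ij}$, where each $E_{ij}$ is convergent with $E_{ij}(0,0)\ne0$, and none of the monomials $X^iY^j$ divides another. For large $\nu$ we have $|E_{ij}(a_\nu,b_\nu)|=|E_{ij}(0,0)|$. Since the sum vanishes, two of its terms have the same absolute value. The same two occur for infinitely many $\nu$.
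\end{proof}

\begin{proposition}\label{prop:zeros}
Assume that condition \textup{(iii)} of Theorem~\ref{thm:relation} fails. Then a nonzero convergent Laurent series in $1/U,1/V$ does not vanish at $(u_1^{d_1^m},u_2^{d_2^n})$ once $\min(m,n)$ is large enough.
\end{proposition}

\begin{proof}
Suppose otherwise. After multiplying by a monomial, we have a nonzero convergent power series $E(X,Y)$ which vanishes at $(u_1^{-d_1^m},u_2^{-d_2^n})$ along a sequence with $\min(m,n)\to\infty$. By Lemmas~\ref{lem:two} and~\ref{lem:unit}, $d_1^m/d_2^n$ is constant on a subsequence, and $d_1,d_2$ are multiplicatively dependent. Hence $u_1,u_2$ are multiplicatively independent. Let $(v_1,v_2)$ be one point of this subsequence. Then $v_1,v_2$ are multiplicatively independent, and $E(v_1^\theta,v_2^\theta)=0$ for all $\theta$ in an infinite set $\Theta$ of powers of $d_1$.

Choose $a,b\in\N$ with $b\deg v_1=a\deg v_2$, and write $v_1=\tau^a$ and $v_2=\tau^bw$. Then $|\tau|<1$, $|w|=1$, and $w$ is not a root of unity. We have
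\[
E(T^a,T^bW)=\sum_{l\ge l_0}T^lQ_l(W),
\]
where the $Q_l$ are polynomials, $Q_{l_0}\ne0$, and the coefficients of $Q_l$ grow at most exponentially in $l$. Evaluating at $(\tau^\theta,w^\theta)$ shows that $Q_{l_0}(w^\theta)\to0$. After shrinking $\Theta$, we may assume that $w^\theta$ tends to a root $\omega$ of $Q_{l_0}$. As the $w^\theta$ are distinct, we may also assume that none of them equals $\omega$.

Since $(w^\theta)$ is a Cauchy sequence, the group $\{n\in\Z:|w^n-1|<1\}$ is nonzero. Let $r$ generate it, and write $w^r=1+\eta$, with $\eta\ne0$. For $p\nmid n'$ we have $\deg(w^{rp^en'}-1)=p^e\deg\eta$. Given a large $\theta\in\Theta$, choose $\theta'\in\Theta$ with $|w^{\theta'}-\omega|<|w^\theta-\omega|$. Then
\[
\deg(w^\theta-\omega)=\deg(w^{\theta'-\theta}-1)=p^{e(\theta)}\deg\eta
\]
for some integer $e(\theta)\ge0$.

Finally, $E(T^a,T^b(\omega+Z))$ is a nonzero convergent power series in $T,Z$, and it vanishes at the points $(\tau^\theta,w^\theta-\omega)$. By Lemma~\ref{lem:two}, an expression $i\theta\deg\tau-jp^{e(\theta)}\deg\eta$ takes the same value for infinitely many $\theta$. By Lemma~\ref{lem:unit}, $d_1$ is a power of $p$. This is impossible, since $f_1$ is tame at infinity.
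\end{proof}

\subsection{From a multiplicative relation to an algebraic one}

\begin{lemma}\label{lem:relation}
Assume that $u_1,u_2$ are multiplicatively dependent, and let $r$ be a positive rational number. There are nonconstant $A,B\in K[z]$ such that $A(x_m)=B(y_n)$ for all large $m,n$ with $d_1^m=rd_2^n$. If $f_1,f_2\in k[z]$, we can take $A,B\in k[z]$.
\end{lemma}

\begin{proof}
Since $|u_1|,|u_2|>1$, some positive powers of $u_1$ and $u_2$ agree. By \eqref{eq:orbit}, there are $a,b\in\N$ such that $\Phi_{f_1}(x_m)^a=\Phi_{f_2}(y_n)^b$ for all large $m,n$ with $d_1^m=rd_2^n$. Multiplying $a$ and $b$ by $(d_1-1)(d_2-1)$, we may assume by Lemma~\ref{lem:bottcher} that the coefficients of $\Phi_{f_1}(z)^a$ and $\Phi_{f_2}(z)^b$ are purely inseparable over $K$.

Let $A_0$ and $B_0$ be the polynomial parts of these two series. Then $A_0(x_m)-B_0(y_n)\to0$. For a suitable $e$, the polynomials $A(z)=A_0(z)^{p^e}$ and $B(z)=B_0(z)^{p^e}$ lie in $K[z]$, and they lie in $k[z]$ if $f_1,f_2$ do. The elements $A(x_m)-B(y_n)$ of $K$ have a common denominator and tend to $0$ in $K_\infty$. So they are eventually zero.
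\end{proof}

\subsection{Conclusion of the proof}

Clearly (i) implies (ii). If $Q\in K[X,Y]$ is nonzero, then $Q(\Psi_{f_1}(U),\Psi_{f_2}(V))\ne0$, as one sees from the lexicographically largest monomial of $Q$. So (ii) implies (iii), by \eqref{eq:orbit} and Proposition~\ref{prop:zeros}. If (iii) holds, choose $r_1,r_2\in\N$ with $d_1^{r_1}=d_2^{r_2}$. Then Lemma~\ref{lem:relation} with $r=1$ gives (i). \qed

\section{Proof of Theorem~\ref{thm:distinct}}\label{sec:distinct}

In this section we assume that (A) fails.

\subsection{Differential relations between the two orbits}

Let $\cP=K[X_0,Y_0,X_1,Y_1,\dots]$, with $X=X_0$ and $Y=Y_0$. For $A\in\cP$ and $x,y\in R$, let $A[x,y]\in K$ be obtained by substituting $D^{(j)}x$ for $X_j$ and $D^{(j)}y$ for $Y_j$. We extend the operators $D^{(i)}$ from $K$ to $\cP$ by requiring $\sum_iD^{(i)}\xi^i$ to be a ring homomorphism, with $D^{(i)}X_j=\binom{i+j}iX_{i+j}$ and $D^{(i)}Y_j=\binom{i+j}iY_{i+j}$. Then
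\[
(D^{(i)}A)[x,y]=D^{(i)}(A[x,y]).
\]

A \emph{derivative monomial} is a monomial, possibly $1$, in the $X_j,Y_j$ with $j\ge1$. We give $X_j$ and $Y_j$ weight $j$. Let $\cP_w$ be the $K[X,Y]$-module spanned by the derivative monomials of weight at most $w$, and let $\pi(w)$ be their number. We have $D^{(i)}\cP_w\subseteq\cP_{w+i}$. The generating function
\[
\sum_{w\ge0}\pi(w)T^w=(1-T)^{-1}\prod_{j\ge1}(1-T^j)^{-2}
\]
converges for real $0<T<1$, so
\begin{equation}\label{eq:growth}
\lim_{w\to\infty}\pi(w)^{1/w}=1.
\end{equation}

\begin{proposition}\label{prop:prime}
Let $J\in\N$ and put $\cP^J=K[X_0,Y_0,\dots,X_J,Y_J]$. There is $N\in\N$ such that each residue class $\mathcal C\subseteq\N^2$ modulo $N$ has an associated prime ideal $\fp\subset\cP^J$ with the following properties.
\begin{itemize}
\item[(a)] $\fp\cap K[X,Y]=0$.
\item[(b)] Let $A\in\cP^J$. If $(m,n)\in\mathcal C$ and $\min(m,n)$ is large in terms of $A$, then $A[x_m,y_n]=0$ if and only if $A\in\fp$.
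\end{itemize}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:jets} to both orbits, with a common modulus $N$. Given $\mathcal C$, send $X_j$ to the series in $U$ which represents $D^{(j)}x_m$, and $Y_j$ to the series in $V$ which represents $D^{(j)}y_n$. This defines a $K$-algebra homomorphism from $\cP^J$ to the domain of convergent Laurent series in $1/U,1/V$. Let $\fp$ be its kernel. The images of $X$ and $Y$ are series in different variables, each with a pole at infinity, and this gives (a). Property (b) follows from Theorem~\ref{thm:relation} and Proposition~\ref{prop:zeros}.
\end{proof}

\subsection{Choosing the weight}

Fix $h\in\N$ and put $s=h^2$. By \eqref{eq:growth}, there is a positive multiple $J$ of $s$ with $\pi(J)<2^{J/s}$. Take $N$ as in Proposition~\ref{prop:prime}, and fix a class $\mathcal C$, with its ideal $\fp$. By (a), the fraction field of $\cP^J/\fp$ contains $K(X,Y)$. For $0\le w\le J$, let $\rho(w)$ be the dimension of the $K(X,Y)$-vector space spanned in this field by the image of $\cP_w$.

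We have $\rho(0)=1$ and $\rho(J)<2^{J/s}$. Hence there is $w$ with $0\le w\le J-s$ and
\begin{equation}\label{eq:doubling}
\rho(w+s)\le2\rho(w).
\end{equation}
Put $\rho=\rho(w)$ and $\rho'=\rho(w+s)$. Choose derivative monomials $\mu_1,\dots,\mu_{\rho'}\in\cP_{w+s}$ whose images are linearly independent over $K(X,Y)$, with $\mu_1,\dots,\mu_\rho\in\cP_w$. Express the finitely many derivative monomials of $\cP_{w+s}$ in this basis, and let $\Delta\in R[X,Y]\setminus\{0\}$ be a common denominator of the coefficients. We obtain $K[X,Y]$-linear maps $\ell_i\colon\cP_{w+s}\to K[X,Y]$ such that
\begin{equation}\label{eq:Delta}
\Delta B\equiv\sum_{i=1}^{\rho'}\ell_i(B)\mu_i\pmod{\fp}\qquad\text{for all }B\in\cP_{w+s}.
\end{equation}

Let $C$ be the sum of $J$ and the total degree of $\Delta$ in $X,Y$. With $C$ now fixed, we choose a positive multiple $l$ of $N$ such that
\begin{equation}\label{eq:l}
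2^l\ge Ch.
\end{equation}

\subsection{The auxiliary polynomial}

Put $G_1(X)=F_1(f_1^l(X))$ and $G_2(Y)=F_2(f_2^l(Y))$. Their degrees are $e_1=d_1^l\deg_XF_1$ and $e_2=d_2^l\deg_YF_2$. The ideal $I=(G_1,G_2)$ has codimension $e_1e_2$ in the $K$-vector space $K[X,Y]$.

\begin{lemma}\label{lem:aux}
There are $A_1,\dots,A_\rho\in R[X,Y]$, not all zero, with $\deg_XA_i<2he_1$ and $\deg_YA_i<2he_2$, such that $A=\sum_{i\le\rho}A_i\mu_i$ satisfies
\[
\ell_i(D^{(j)}A)\in I\qquad(1\le i\le\rho',\ 0\le j<s).
\]
\end{lemma}

\begin{proof}
First allow coefficients in $K$. The polynomials $A$ obeying the degree bounds form a $K$-vector space of dimension $4s\rho e_1e_2$. The map
\[
A\longmapsto\bigl(\ell_i(D^{(j)}A)\bmod I\bigr)_{i,j}
\]
takes values in a $K$-vector space of dimension $s\rho'e_1e_2$, which is at most $2s\rho e_1e_2$ by \eqref{eq:doubling}. The map need not be $K$-linear, but by (H2) it is linear over $K^{p^s}=k(t^{p^s})$. Since $K$ is finite over this subfield, the kernel is nonzero. We clear the denominators of a nonzero element of the kernel by multiplying it by a $p^s$-th power.
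\end{proof}

\subsection{Conclusion of the proof}

Take $A$ as in Lemma~\ref{lem:aux}. By the choice of the $\mu_i$, we have $A\notin\fp$. Choose $c\in R\setminus\{0\}$ such that every $c\,\ell_i(D^{(j)}A)$ lies in $G_1R[X,Y]+G_2R[X,Y]$.

Let $(m,n)\in\mathcal C$ with $\min(m,n)$ large, and put $x=x_{m-l}$ and $y=y_{n-l}$. Since $N\mid l$, the pair $(m-l,n-l)$ also lies in $\mathcal C$. By Proposition~\ref{prop:prime}, both $P=A[x,y]$ and $\Delta(x,y)$ are nonzero elements of $R$, and \eqref{eq:Delta} gives
\[
c\,\Delta(x,y)\,D^{(j)}P=\sum_{i=1}^{\rho'}c\,\ell_i(D^{(j)}A)(x,y)\,\mu_i[x,y]\in F_1(x_m)R+F_2(y_n)R
\]
for $0\le j<s$. By (H3), each common root of $F_1(x_m)$ and $F_2(y_n)$ is therefore either a root of $c\Delta(x,y)$ or a root of $P$ of multiplicity at least $s$.

A derivative monomial of weight at most $J$ has at most $J$ factors. So (H1) gives
\[
\deg P\le2h(e_1\deg x+e_2\deg y)+J(\deg x+\deg y)+O(1),
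\]
where $O(1)$ is independent of $m$ and $n$. The number $Z_{m,n}$ of distinct common roots thus satisfies
\[
Z_{m,n}\le\frac{\deg P}{s}+\deg\bigl(c\Delta(x,y)\bigr)\le\frac2h(e_1\deg x+e_2\deg y)+C(\deg x+\deg y)+O(1).
\]
Using \eqref{eq:orbit} and \eqref{eq:l}, we obtain
\[
Z_{m,n}\le\frac{2\deg_XF_1+1}{h}\,d_1^m\deg u_1+\frac{2\deg_YF_2+1}{h}\,d_2^n\deg u_2+O(1).
\]
There are finitely many classes $\mathcal C$, so this holds whenever $\min(m,n)$ is large in terms of $h$. As $h$ is arbitrary, Theorem~\ref{thm:distinct} follows. \qed

\section{Proof of Theorem~\ref{thm:mult}}\label{sec:mult}

In this section $f$ is non-special, $p\nmid d$, and $x_n=f^n(\alpha)$. We use the notation of Section~\ref{sec:prelim}.

\subsection{An independent derivative}

We begin with an observation. Let $b\ge2$ be prime to $p$, and let $\Theta\in\Ci((Z))$ be nonzero. Then
\begin{equation}\label{eq:monomial}
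\Theta(Z^b)=\Theta(Z)^b\quad\Longrightarrow\quad\Theta\text{ is a monomial}.
\end{equation}
Indeed, if $\Theta=\zeta Z^e(1+aZ^i+\cdots)$ with $i\ge1$ and $\zeta a\ne0$, then the coefficient of $Z^{be+i}$ is $0$ on the left and $b\zeta^ba$ on the right.

\begin{lemma}\label{lem:special}
The series $\Psi$ is not a Laurent polynomial.
\end{lemma}

\begin{proof}
Suppose that it is. If $\Psi$ has no pole at $0$, then it is affine and conjugates $f$ to $z^d$. So let $\Psi$ have a pole of order $e\ge1$ at $0$. The composite $\Phi(\Psi(U))$ can be expanded in $\Kbar((U))$, and by \eqref{eq:monomial} it is a monomial $\zeta U^{-e}$. Hence $\Psi(U)=\Psi(\zeta U^{-e})$. Comparing the poles at infinity gives $e=1$.

After rescaling $U$ and conjugating $f$ by an affine map over $\Kbar$, the functional equation of $\Psi$ becomes $f(V+V^{-1})=\eta V^d+\eta^{-1}V^{-d}$ for some $\eta$. Invariance under $V\mapsto V^{-1}$ gives $\eta=\pm1$. So $f$ is special, a contradiction.
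\end{proof}

The first derivative of $x_n$ can be a fixed algebraic function of $x_n$. For example, if $f=z^{p+1}+t$ and $\alpha=0$, then $x_n'=x_n/t$. We show that this cannot happen for all derivatives.

\begin{proposition}\label{prop:independent}
Apply Lemma~\ref{lem:jets} with $J$ large enough. Then, for each residue class modulo $N$, one of $S_1,\dots,S_J$ is transcendental over $\Ci(\Psi)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:special}, we can fix $i<0$ with $\psi_i\ne0$. This choice does not depend on $J$. Suppose that, for some class, all the $S_j$ are algebraic over $\Ci(\Psi)$.

Each $D^{(j)}x_{n+1}$ is a fixed polynomial over $R$ in $x_n,\dots,D^{(j)}x_n$. So the series $S_j^+$ attached to the next residue class satisfy
\begin{equation}\label{eq:next}
S_j^+(U^d)\in\Ci[S_0(U),\dots,S_J(U)].
\end{equation}
Since $\Psi(U)$ is algebraic over $\Ci(\Psi(U^d))$, the $S_j^+$ are algebraic over $\Ci(\Psi)$ as well. Our supposition therefore holds for every class.

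Fix a class, and let $\mathcal X$ be the smooth projective curve over $\Ci$ with function field $\Ci(S_0,\dots,S_J)$. Applying \eqref{eq:next} $N$ times, we see that $U\mapsto U^{d^N}$ preserves the ring $\Ci[S_0,\dots,S_J]$. It induces a morphism $\phi\colon\mathcal X\to\mathcal X$ with $\Psi\circ\phi=f^N\circ\Psi$. Thus $\phi$ has degree $d^N$, and so it is separable.

Let $\Sigma\subset\mathcal X$ be the set of poles of the $S_j$. Then $\phi^{-1}(\Sigma)\subseteq\Sigma$. As $\Sigma$ is finite, $\phi$ permutes $\Sigma$ and is totally ramified at each of its points. If $\mathcal X$ has genus $g$, the Riemann--Hurwitz formula gives
\[
2g-2\ge d^N(2g-2)+(d^N-1)\,\#\Sigma.
\]
Since $\Sigma\neq\emptyset$, it follows that $g=0$ and $\#\Sigma\le2$. The order at $U=\infty$ defines a point $\infty\in\Sigma$ fixed by $\phi$. There $\Psi$ has a simple pole, and every $S_j$ has at most a simple pole.

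If $\#\Sigma=2$, choose a coordinate $T$ on $\mathcal X$ with its pole at $\infty$, such that $\Sigma=\{0,\infty\}$ and $T\circ\phi=T^{d^N}$. Then $\Psi$ is a Laurent polynomial in $T$. By \eqref{eq:monomial}, $T$ is a constant multiple of $U$. This contradicts Lemma~\ref{lem:special}.

So $\Sigma=\{\infty\}$, and $S_j=a_j\Psi+b_j$ with $a_j,b_j\in\Ci$. Put $\mathbf a=\sum_ja_j\xi^j$. Comparing the coefficients of $W$ and of $W^i$ in \eqref{eq:Sj} gives $\mathbf a=\chi_0$ and $\mathbf a\psi_i=\cT(\psi_i)\chi_0^i$. Therefore
\[
\chi\bigl(w_n^{1-i}/\psi_i\bigr)=1
\]
for all large $n$ in the class. As the class was arbitrary, this holds for all large $n$.

Let $\delta_n\in\Z$ be the degree of $w_n^{1-i}/\psi_i$. The derivatives of this element of orders $1,\dots,J$ vanish. Its leading term then shows that $(1+\xi)^{\delta_n}\equiv1\pmod{\xi^{J+1}}$ over $\Fp$. Hence $\delta_n$ is divisible by a power of $p$ greater than $J$. However,
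\[
\delta_{n+1}-\delta_n=(1-i)(d-1)d^n\deg u
\]
is nonzero, and its $p$-adic valuation depends on neither $n$ nor $J$. This is a contradiction for large $J$.
\end{proof}

\subsection{Multiple roots for a squarefree target}

Fix $J$ as in Proposition~\ref{prop:independent}, and write $a^+=\max(a,0)$.

\begin{lemma}\label{lem:squarefree}
Let $H\in R[X]$ be squarefree in $K[X]$, of degree $r\ge1$. For large $n$,
\[
\sum_{\lambda\in k}\bigl(\ord_\lambda H(x_n)-J\bigr)^+\le\sqrt{2r}\,\deg x_n+O_H(1).
\]
\end{lemma}

\begin{proof}
We may restrict $n$ to one class modulo $N$. Choose $j$ with $S_j$ transcendental over $\Ci(S_0)$. Let $\mathfrak a\subseteq K[X_0,\dots,X_j]$ be the ideal generated by $H,D^{(1)}H,\dots,D^{(j)}H$, with the operators of Section~\ref{sec:distinct}. We claim that $\dim_KK[X_0,\dots,X_j]/\mathfrak a\le r$.

The ring $K[X]/(H)$ is a product of fields $K[X]/(H_0)$, where we take each $H_0$ irreducible in $k[t,X]$. We treat each factor separately. For $i\ge1$, the polynomial $D^{(i)}H$ is the sum of $(\partial H/\partial X)X_i$ and a polynomial in $X_0,\dots,X_{i-1}$. If $\partial H_0/\partial X\ne0$, then $\partial H/\partial X$ is a unit modulo $H_0$. So $X_1,\dots,X_j$ can be eliminated, and this factor contributes $\deg_XH_0$ to the dimension. If $\partial H_0/\partial X=0$, then $\partial H_0/\partial t\ne0$, because $H_0$ is not a $p$-th power. This derivative has smaller degree in $t$, so it is coprime to $H_0$. Then $D^{(1)}H\equiv(H/H_0)\,\partial H_0/\partial t$ is a unit modulo $H_0$, and the factor contributes $0$. The claim follows.

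There are more than $r$ monomials in $X_0,X_j$ of total degree at most $\sqrt{2r}$. So $\mathfrak a$ contains a nonzero $A(X_0,X_j)$ of total degree at most $\sqrt{2r}$. After scaling, $A$ is a combination of $H,\dots,D^{(j)}H$ with coefficients in $R[X_0,\dots,X_j]$. By the choice of $j$, the polynomial $A(x_n,D^{(j)}x_n)\in R$ is nonzero for large $n$. By (H3), its order at each $\lambda$ is at least $(\ord_\lambda H(x_n)-J)^+$. By (H1), its degree is at most $\sqrt{2r}\deg x_n+O_H(1)$.
\end{proof}

\subsection{Conclusion of the proof}

Since $\partial f/\partial z$ has degree $d-1$, the map $f$ has at most one totally ramified point in $\Kbar$. Such a point is not fixed, as $f$ is non-special. So the local degrees of $f^2$ on $\Kbar$ are at most $d(d-1)$.

Let $l$ be even, and put $e=\deg_XF$. Then $F\circ f^l$ has degree $r=ed^l$, and the largest multiplicity $M$ of its irreducible factors in $K[X]$ satisfies
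\[
M\le e\,d^l(1-1/d)^{l/2}.
\]
By Gauss's lemma, $F\circ f^l=cH_1\cdots H_M$, where $c\in R$ and $H_i\in R[X]$ is the product of the primitive irreducible factors of multiplicity at least $i$. We have $\deg_XH_i\le r/i$.

Put $L=2(JM+\deg c)$. For every $\lambda$,
\[
\ord_\lambda F(x_n)\le\frac L2+\sum_{i=1}^M\bigl(\ord_\lambda H_i(x_{n-l})-J\bigr)^+.
\]
If the left side exceeds $L$, then it is at most twice the sum on the right. By Lemma~\ref{lem:squarefree} and \eqref{eq:orbit}, the total multiplicity of these roots is at most
\[
2\sum_{i=1}^M\sqrt{2r/i}\,\deg x_{n-l}+O(1)\le4\sqrt{2rM}\,d^{n-l}\deg u+O(1)\le6e(1-1/d)^{l/4}d^n\deg u+O(1),
\]
where $O(1)$ is independent of $n$. Choosing $l$ large proves Theorem~\ref{thm:mult}. \qed

\section{Proofs of Theorems~\ref{thm:collision} and~\ref{thm:iterates}}\label{sec:applications}

\subsection{Proof of Theorem~\ref{thm:collision}}

The family $f=g(z)+t$ is tame at infinity. Put $x_n=f^n(\alpha_1)$ and $y_n=f^n(\alpha_2)$. For $n\ge1$ these polynomials have degree $d^{n-1}$ and the same leading coefficient. In particular, both points are active, and $\#C_N(\alpha_i;\beta_i)\le\sum_{n=1}^Nd^{n-1}\le d^N$.

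If $p\mid d$, then $x_N'=1$, so all the roots of $x_N-\beta_1$ are simple. If $p\nmid d$, then $f$ has a critical point in $k$, and its orbit is infinite. The critical points of a special polynomial of degree prime to $p$ are preperiodic, so $f$ is non-special. By Theorem~\ref{thm:mult}, there is $L$ such that $x_N-\beta_1$ has at least $d^{N-1}/(2L)$ distinct roots for large $N$. The same applies to $y_N-\beta_2$. Since the sets $C_N(\alpha_i;\beta_i)$ are nonempty, the lower bound follows.

Now assume that $g(\alpha_1)\ne g(\alpha_2)$, so that $\deg(x_1/y_1-1)=-1$. Write $g(z)=g_0(z^{p^r})$, where $g_0$ has degree $d_0\ge2$ prime to $p$. The top homogeneous part of $(g_0(X)-g_0(Y))/(X-Y)$ does not vanish on $X=Y$. Hence
\[
\deg(x_{n+1}-y_{n+1})=p^r\deg(x_n-y_n)+p^r(d_0-1)\deg y_n,
\]
and by induction $\deg(x_n/y_n-1)=-p^{r(n-1)}$. By \eqref{eq:orbit} and Lemma~\ref{lem:bottcher},
\[
(u_1/u_2)^{d^n}=(x_n/y_n)(1+\eta_n),\qquad\deg\eta_n\le-d^{n-1}+O(1).
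\]
As $p^r<d$, we get $0<|(u_1/u_2)^{d^n}-1|<1$ for large $n$. So $u_1/u_2$ is not a root of unity. Since $|u_1|=|u_2|>1$, the values $u_1,u_2$ are multiplicatively independent. By Theorem~\ref{thm:relation}, (A) fails.

Let $Z_{m,n}$ be the number of distinct common roots of $x_m-\beta_1$ and $y_n-\beta_2$. The intersection to be estimated has at most $\sum_{m,n\le N}Z_{m,n}$ elements. Fix $T\in\N$. Since $Z_{m,n}\le d^{\min(m,n)}$, the pairs with $\min(m,n)\le N-T$ contribute at most $d^N\sum_{j\ge T}2(j+1)d^{-j}$. Each of the other $T^2$ pairs contributes $o(d^N)$, by Theorem~\ref{thm:distinct}. Letting $N\to\infty$ and then $T\to\infty$ gives the bound $o(d^N)$.

Finally, if $g(\alpha_1)=g(\alpha_2)$, then $C_N(\alpha_1;\beta)=C_N(\alpha_2;\beta)$. This gives the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:iterates}}

Take $\alpha_1=\alpha_2=t$. Suppose that, for some $\eps>0$, the polynomials $x_m-c(t)$ and $y_n-c(t)$ have at least $\eps(d_1^m+d_2^n)$ distinct common roots along a sequence with $\min(m,n)\to\infty$. Comparing with their degrees, we see that eventually $\eps\le d_1^m/d_2^n\le1/\eps$.

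By Theorems~\ref{thm:distinct} and~\ref{thm:relation}, the integers $d_1,d_2$ are multiplicatively dependent, and so are $u_1,u_2$. In particular, $d_1^m/d_2^n$ is constant on a subsequence. By Lemma~\ref{lem:relation}, an irreducible $Q\in k[X,Y]$ satisfies $Q(x_m,y_n)=0$ on a further subsequence. Every corresponding common root $\lambda$ satisfies $Q(c(\lambda),c(\lambda))=0$. There are infinitely many such $\lambda$, and $c$ is nonconstant, so $Q(X,X)=0$. Hence $Q$ is a scalar multiple of $X-Y$, and $f_1^m=f_2^n$. \qed

\section{Infinitely many collisions over a finite field}\label{sec:infinite}

We prove Theorem~\ref{thm:infinite}. Let $d$ be a power of the prime $\ell$, and let $e$ be the order of $q$ modulo $\ell$. Then $e>1$ and $e\mid\ell-1$, so $d\equiv1\pmod e$. Call $\lambda\in\Fpbar$ \emph{good} if $e$ does not divide $[\Fq(\lambda):\Fq]$. As observed in \cite[Subsection~9.2]{AG}, for such $\lambda$ the map $f_\lambda(z)=z^d+\lambda$ permutes $\Fq(\lambda)$, so that $\alpha$ and $\beta$ are periodic. It therefore suffices to find infinitely many good $\lambda$ with $f_\lambda^n(\alpha)=\beta$ for some $n\in\N$.

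If $\alpha=\beta$, every good $\lambda$ has this property. Let $\alpha\ne\beta$, and suppose that only finitely many good $\lambda$ have it. Choose $n\in\N$ divisible by the period of $\alpha$ for each of them. The polynomial $f_t^n(\alpha)-\beta\in\Fq[t]$ has degree $d^{n-1}\equiv1\pmod e$. So it has an irreducible factor whose degree is not divisible by $e$. A root $\lambda$ of this factor is good and satisfies $f_\lambda^n(\alpha)=\beta$. It therefore belongs to our finite set, and the choice of $n$ gives $f_\lambda^n(\alpha)=\alpha$. This contradicts $\alpha\ne\beta$. \qed

\begin{thebibliography}{99}

\bibitem{AR} N. Ailon and Z. Rudnick, \emph{Torsion points on curves and common divisors of $a^k-1$ and $b^k-1$}, Acta Arith. \textbf{113} (2004), 31--38.

\bibitem{AG} S. Asgarli and D. Ghioca, \emph{Collision of orbits for families of polynomials defined over fields of positive characteristic}, Math. Z. \textbf{313} (2026), Paper No. 29; arXiv:2508.06279.

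\bibitem{BD1} M. Baker and L. DeMarco, \emph{Preperiodic points and unlikely intersections}, Duke Math. J. \textbf{159} (2011), 1--29.

\bibitem{BD2} M. Baker and L. DeMarco, \emph{Special curves and postcritically finite polynomials}, Forum Math. Pi \textbf{1} (2013), e3.

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{BCZ} Y. Bugeaud, P. Corvaja and U. Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem{CZ05} P. Corvaja and U. Zannier, \emph{$S$-unit points on analytic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 76--92.

\bibitem{CZ13} P. Corvaja and U. Zannier, \emph{Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields}, J. Eur. Math. Soc. \textbf{15} (2013), 1927--1942.

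\bibitem{GS} D. Ghioca and N. Shadgar, \emph{Collision of orbits for families of polynomials defined over number fields}, arXiv:2607.26044.

\bibitem{GG} M. Green and P. Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980, 41--74.

\bibitem{HBK} D. R. Heath-Brown and S. Konyagin, \emph{New bounds for Gauss sums derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. \textbf{51} (2000), 221--235.

\bibitem{HT} L.-C. Hsia and T. J. Tucker, \emph{Greatest common divisors of iterates of polynomials}, Algebra Number Theory \textbf{11} (2017), 1437--1459.

\bibitem{Huang} K. Huang, \emph{Generalized greatest common divisors for orbits under rational functions}, arXiv:1702.03881.

\bibitem{Ingram} P. Ingram, \emph{Arboreal Galois representations and uniformization of polynomial dynamics}, Bull. Lond. Math. Soc. \textbf{45} (2013), 301--308.

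\bibitem{LN} J. Lee and G. Nam, \emph{Simultaneously preperiodic points and colliding orbits for families of polynomials in characteristic $p$}, arXiv:2610.17650.

\bibitem{Mat} Y. Matsuzawa, \emph{Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties}, arXiv:2507.05027.

\bibitem{NZ} C. Noytaptim and X. Zhong, \emph{A finiteness result for common zeros of iterates of rational maps}, arXiv:2405.15104.

\bibitem{Sil04} J. H. Silverman, \emph{Common divisors of $a^n-1$ and $b^n-1$ over function fields}, New York J. Math. \textbf{10} (2004), 37--43.

\bibitem{Sil05} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem{Stein} N. Steinmetz, \emph{Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes}, J. Reine Angew. Math. \textbf{368} (1986), 134--141.

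\bibitem{Step} S. A. Stepanov, \emph{The number of points of a hyperelliptic curve over a finite prime field}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{33} (1969), 1171--1181.

\bibitem{YZ} S. Yang and X. Zhong, \emph{Dynamical GCD problems and a variant of the dynamical Mordell--Lang conjecture}, arXiv:2602.18302.

\end{thebibliography}

\end{document}
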